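\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that tameness fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any field, of the theorem of Cutkosky and
Herzog on a normal bigraded ring with periodic local cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Brodmann and Hellus \cite{BrHe} say that a graded module is
tame if its components of sufficiently negative degree are all zero
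or all nonzero. They asked whether $H^i_J(M)$ is tame whenever $M$ is
a finitely generated graded module over a standard graded Noetherian
ring $R$ with $R_0$ semilocal, and $J=\bigoplus_{n>0}R_n$. This holds
for $\dim R_0\le 2$; see the survey \cite{Br}. Cutkosky and Herzog
\cite{CH} showed that it fails for $\dim R_0=3$. Their main theorem
produces a ring with periodic local cohomology from a divisor class of
order two on $E\times E$, where $E$ is an elliptic curve. They obtain
generation in degree one from Castelnuovo--Mumford regularity, find
the singular locus by means of a projective bundle, and pass to a
non-tame module by the bigraded duality of Herzog and Rahimi
\cite{HR}.

We prove their theorem with the ring
$\bigoplus_{m,n\ge0}A_{2m+n}t^mu^n$, where $A$ is the homogeneous
coordinate ring of $E\times E\subset\PP^8$. Generation in degree one
is then automatic. The periodicity just says that the second local
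cohomology of $A$, being concentrated in degree zero, belongs to the
even part of $A$. The torsion class, the regularity estimates, the
projective bundle and the duality of \cite{HR} are not needed.

The surface $E\times E$ and the use of the K\"unneth formula are taken
from \cite{CH}. The idea of getting a period from the equation
$2m+n=0$ is due to Chardin, Cutkosky, Herzog and Srinivasan
\cite[Theorem 3.5]{CCHS}, whose work is the closest to this note. They
use it on $E\times E\times E$ for an example with $\dim R_0=4$, and our
ring is theirs with the third factor deleted. For $\dim R_0=3$, their
Theorems 3.1 and 3.2 rest on the ring of \cite{CH}. What we add is
that this idea yields the whole theorem of \cite{CH}, with a direct
verification. We also use it to give a non-tame module that involves
no elliptic curve.

\section{A Segre product with periodic local cohomology}

Let $A$ be a standard graded algebra over a field $\kk$, with graded
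maximal ideal $A_+$. For $i\ge1$ there are isomorphisms of graded
modules
\begin{equation}\label{serre}
H^{i+1}_{A_+}(A)\cong\bigoplus_{j\in\ZZ}H^i(\Proj A,\OO(j))
\end{equation}
\cite[Theorem A4.1]{E}. Also, $H^2_{A_+}(N)$ does not change when a
graded module $N$ is replaced by a graded submodule of finite
codimension, since the quotient has no local cohomology of positive
index.

The following is \cite[Theorem 1.1]{CH}, where $\kk$ is assumed to be
algebraically closed.

\begin{Theorem}\label{main}
Over every field $\kk$ there is a bigraded domain
$R=\bigoplus_{m,n\ge0}R_{m,n}t^mu^n$ for which the statements below
hold. Here $R_n$ denotes the graded $R_0$-module
$\bigoplus_{m\ge0}R_{m,n}t^m$.
\begin{enumerate}
\item $R_{0,0}=\kk$, and finitely many elements of total degree $1$
generate the $\kk$-algebra $R$.
\item $R$ is normal of dimension $4$, and its bigraded maximal ideal
$\mm$ is the unique singular point of $\Spec R$.
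\item $R_0$ is normal of dimension $3$, and $R=R_0[R_1u]$.
\item The graded maximal ideal $I$ of $R_0$ is the unique singular
point of $\Spec R_0$.
\item $H^2_I(R_n)\cong\kk^2$ for even $n\ge0$, and $H^2_I(R_n)=0$ for
odd $n\ge0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $B=\kk[x,y,z]/(f)$ define a smooth plane cubic $E$. For instance,
take $f=x^3+y^3+z^3$, or $f=y^2z-x^3+xz^2$ in characteristic $3$. As
for any plane curve, $H^0(E,\OO(j))=B_j$ for all $j\in\ZZ$. Since
$\omega_E\cong\OO_E$, the space $H^1(E,\OO(j))$ is the dual
$B_{-j}^*$.

The Segre product $A=\bigoplus_jB_j\otimes_\kk B_j$ is standard graded,
and $\Proj A$ is the smooth integral surface $S=E\times E$, with
$\OO_S(1)=\OO_E(1)\boxtimes\OO_E(1)$. The K\"unneth formula gives
\[
H^0(S,\OO(j))=A_j,\qquad
H^1(S,\OO(j))\cong(B_j\otimes_\kk B_{-j}^*)^{\oplus2}.
\]
By the first equality $A$ is a domain. By the second formula and
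\eqref{serre},
\begin{equation}\label{H2}
H^2_{A_+}(A)\cong\kk^2,\quad\text{concentrated in degree }0.
\end{equation}

Define
\begin{equation}\label{ring}
R=\bigoplus_{m,n\ge0}A_{2m+n}t^mu^n\subset A[t,u].
\end{equation}
As $A_{2m+n}=A_2^mA_1^n$, this domain equals $\kk[A_2t,A_1u]$. This
proves (1) and $R=R_0[R_1u]$.

Setting $t=1$ identifies $R_0$ with the even part of $A$, and $R_n$
with $A_n\oplus A_{n+2}\oplus\cdots$, which has finite codimension in
$\bigoplus_{j\equiv n\,(2)}A_j$. The \v Cech complex of $A$ on a basis
of $A_2$ computes $H^\bullet_{A_+}(A)$, and its even and odd parts
compute $H^\bullet_I$ of the even and odd parts of $A$. Hence
\[
H^2_I(R_n)\cong\bigoplus_{j\equiv n\,(2)}H^2_{A_+}(A)_j,
\]
and (5) follows from \eqref{H2}.

For $0\ne a\in A_1$ let $C_a=\kk[b/a:b\in A_1]$. This is the coordinate
ring of the open set $a\neq0$ of $S$, so it is regular of dimension
$2$. The sections of $\OO(j)$ on this set are $a^jC_a$. Thus
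$A_j=H^0(S,\OO(j))=\bigcap_aa^jC_a$ in the fraction field of $A$, and
comparing coefficients of $t^mu^n$ gives
\[
R=\bigcap_aC_a[a^2t,au],\qquad R_0=\bigcap_aC_a[a^2t].
\]
The rings being intersected are polynomial rings over $C_a$, so $R$
and $R_0$ are normal. From $b/a=bu/(au)=abt/(a^2t)$ we get
\begin{align*}
R[1/g]&=C_a[a^2t,au][1/g]\quad\text{for }g\in\{a^2t,au\},\\
R_0[1/g]&=C_a[a^2t][1/g]\quad\text{for }g=a^2t.
\end{align*}
These localizations are regular, of dimensions $4$ and $3$
respectively. They cover $\Spec R\setminus\{\mm\}$ and
$\Spec R_0\setminus\{I\}$, because $(abt)^2=(a^2t)(b^2t)$ for
$a,b\in A_1$. In particular $\dim R=4$ and $\dim R_0=3$. Finally,
$\mm$ and $I$ are singular points, since the embedding dimension at
each is at least $\dim_\kk A_2=36$. This proves (2), (3) and (4).
\end{proof}

Any period $d\ge2$ can be obtained in this way. With $A_{dm+n}$ and
$a^dt$ in place of $A_{2m+n}$ and $a^2t$, the same proof gives
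(1)--(4), and shows that $H^2_I(R_n)$ is $\kk^2$ when $d$ divides $n$
and zero otherwise.

\section{Examples of non-tame modules}

The proof of the theorem is complete, and we turn to the question of
Brodmann and Hellus. For now let $A$ be any standard graded
$\kk$-algebra. Define $R$ by \eqref{ring}, grade it by the exponent of
$u$, and let $J=\bigoplus_{n>0}R_nu^n$. We compute $H^2_J$ one power of
$t$ at a time, as is done in \cite[Section 2]{CCHS}.

\begin{Proposition}\label{slices}
Let $N$ be a finitely generated graded $A$-module, let $c\ge0$, and let
$M$ be the $R$-module $\bigoplus_{m,n\ge c}N_{2m+n}t^mu^n$. Then for
every $j\in\ZZ$,
\[
H^2_J(M)_j\cong\bigoplus_{m\ge c}H^2_{A_+}(N)_{2m+j}\,t^m
\]
as vector spaces graded by the exponent of $t$.
\end{Proposition}

\begin{proof}
The ideal $J$ is generated by $A_1u$, so we may compute over the
subring $\kk[A_1u]\cong A$. Over this subring $M$ is the direct sum of
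the modules $N(2m)_{\ge c}\,t^m$ with $m\ge c$, and $N(2m)_{\ge c}$ has
finite codimension in $N(2m)$.
\end{proof}

This already answers the question. Take $A=\kk[x,y,z]$, and let $N$ be
the cokernel of the injection $A(-1)\to A^{\oplus3}$ given by
$(x,y,z)$. The long exact sequence identifies $H^2_{A_+}(N)$ with the
socle of $H^3_{A_+}(A)(-1)$, which is $\kk$ in degree $-2$. For $c=0$
the module $M$ is a quotient of $R^{\oplus3}$, hence finitely
generated. By the proposition, $H^2_J(M)_j$ is $\kk$ for even $j<0$ and
zero for odd $j$.

The non-tame module in \cite[Corollary 2.2]{CH} is $H^2_J(\omega_R)$,
where the canonical module $\omega_R$ is the bigraded $\kk$-dual of
$H^4_\mm(R)$. To recover this statement too, we return to the rings
$A$ and $R$ in the proof of Theorem \ref{main}. We claim that
\begin{equation}\label{omega}
\omega_R\cong\bigoplus_{m,n\ge1}A_{2m+n}t^mu^n.
\end{equation}
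This is an instance of the formula of Goto and Watanabe \cite{GW} for
the canonical module of a Segre product. We include a proof to keep
track of the bigrading.

In the $\ZZ^3$-graded ring $P=A[t,u]$ give $A_jt^mu^n$ the weight
$j-2m-n$. Then $R$ is the part of $P$ of weight zero, and by the
\v Cech complex $H^4_\mm(R)$ is the part of $H^4_{\mm P}(P)$ of weight
zero. Put $\fa=A_+P$ and $\fb=(t,u)P$. Since
$\fa^2\fb\subset\mm P\subset\fa\fb$, the ideals $\mm P$ and
$\fa\cap\fb$ have the same radical. For $i\ge4$ we have
$H^i_\fa(P)=H^i_\fb(P)=0$, because $\dim A=3$ and $\fb$ has two
generators. So the Mayer--Vietoris sequence gives the first of the
$\ZZ^3$-graded isomorphisms
\[
H^4_{\mm P}(P)\cong H^5_{\fa+\fb}(P)\cong
H^3_{A_+}(A)\otimes_\kk H^2_{(t,u)}(\kk[t,u]).
\]
The second comes from the tensor product of the two \v Cech complexes.
The graded dual of $H^3_{A_+}(A)$ is $A$, by \eqref{serre} and Serre
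duality, as $\omega_S\cong\OO_S$. That of $H^2_{(t,u)}(\kk[t,u])$ is
$tu\,\kk[t,u]$. Hence $\omega_R$ is the part of $tuP$ of weight zero,
which is \eqref{omega}.

Now apply Proposition \ref{slices} to $N=A$ with $c=0$ and $c=1$, and
use \eqref{H2}. This gives the conclusions of
\cite[Theorem 3.2]{CCHS} and \cite[Corollary 2.2]{CH} for our ring.

\begin{Corollary}
Let $R$ be the ring constructed in Theorem \ref{main}, and let $j<0$.
Then $H^2_J(R)_j$ and $H^2_J(\omega_R)_j$ are isomorphic to $\kk^2$ if
$j$ is even, and vanish if $j$ is odd.
\end{Corollary}

In all these examples each component $H^2_J(M)_j$ involves at most one
power of $t$, so it is annihilated by $I$. It is therefore unchanged
when $R_0$ is replaced by the three-dimensional local ring $(R_0)_I$.

\end{document}
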